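\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Trelax}{T_{\mathrm{relax}}}

\title{A Short Proof of Optimal Relaxation Time\\ for Random Independent Sets on Arbitrary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efthymiou, Hayes, \v{S}tefankovi\v{c} and Vigoda showed that the Glauber dynamics for the hard-core model with fugacity $\lambda<1.1$ has relaxation time $O(n)$ on every $n$-vertex tree, whatever its degrees. We give a short elementary proof. It is a single induction that conditions on the root, and its only estimate is an inequality for product measures, obtained from two telescoping sums and Cauchy--Schwarz. The fugacity never changes during the induction, and no potential function, computer verification or spectral independence is used. The proof works for all $\lambda<2/(1+e^{-2})\approx1.76$ and bounds the relaxation time by $48n$ when $\lambda\le1.1$.
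\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and let $\Omega_G$ be the family of its independent sets. The \emph{hard-core model} with fugacity $\lambda>0$ is the distribution $\mu_G(\sigma)=\lambda^{|\sigma|}/Z_G$ on $\Omega_G$, where $Z_G$ is the normalizing constant. It is uniform when $\lambda=1$. The vertices in $\sigma$ are called \emph{occupied}.

The \emph{Glauber dynamics} is the standard Markov chain for sampling from $\mu_G$. One step picks a vertex $v$ uniformly at random and makes it unoccupied; then, if no neighbor of $v$ is occupied, it occupies $v$ with probability $\lambda/(1+\lambda)$. The \emph{relaxation time} $\Trelax$ is the reciprocal of the absolute spectral gap. The \emph{mixing time} is the number of steps needed to come within total variation distance $1/(2e)$ of $\mu_G$ from every initial state.

Efthymiou, Hayes, \v{S}tefankovi\v{c} and Vigoda \cite[Theorem~1.1]{EHSV} established the optimal bound $\Trelax=O(n)$ for all trees and all $\lambda<1.1$, with a constant that does not depend on the degrees. The purpose of this paper is to give a simple proof of their theorem, in the following somewhat stronger form. Throughout,
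\[
\lambda_0=\frac{2}{1+e^{-2}}=1.7615\ldots
\]

\begin{theorem}\label{thm:main}
For every $n$-vertex forest and every $0<\lambda<\lambda_0$, the Glauber dynamics for the hard-core model satisfies
\[
\Trelax\le\frac{1+\lambda}{\bigl(1-\sqrt{\lambda/\lambda_0}\,\bigr)^2}\;n .
\]
In particular, $\Trelax\le48n$ for all $\lambda\le1.1$.
\end{theorem}

Some upper bound on $\lambda$ is necessary: Restrepo, \v{S}tefankovi\v{c}, Vera, Vigoda and Yang \cite{RSVVY} found trees on which the dynamics slows down by a polynomial factor when $\lambda$ is a large constant. On complete regular trees, by contrast, Martinelli, Sinclair and Weitz \cite{MSW07} proved optimal mixing for every $\lambda$. Polynomial bounds for every fixed $\lambda$ are due to Berger, Kenyon, Mossel and Peres \cite{BKMP} for trees of bounded degree, and to Eppstein and Frishberg \cite{EF} for all trees.

The argument of \cite{EHSV} deletes one leaf at a time and absorbs it into the fugacity of its neighbor. It therefore needs vertex-dependent fugacities, a tuned weight function of the fugacity, and a two-variable inequality that is checked with interval arithmetic and Sturm sequences. The same paper reaches $\lambda\le1.3$ by adding a spectral independence bound and a comparison theorem of Chen, Feng, Yin and Zhang \cite{CFYZ}, and it conjectures the result for $\lambda<e-1$. Theorem~\ref{thm:main} covers both of these ranges.

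The largest range we know of is $\lambda<e^2$, due to Chen, Yang, Yin and Zhang \cite{CYYZ}, and we do not recover it. They bound spectral independence by inverting the influence matrix, and then use existing machinery to pass to the spectral gap. In another direction, G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{GJMPPS} recently gave a short proof of a spectral gap criterion for general graphs. On trees of maximum degree $\Delta$ that criterion requires $\lambda=O(1/\sqrt\Delta)$, so it does not give Theorem~\ref{thm:main}.

Our proof conditions on the root of the tree. If the root is unoccupied, its children are occupied independently of one another; let $q$ be the probability that none of them is. To occupy the root one must first vacate all the children, and this costs a factor of order $1/q$ in the variance estimate. But the odds that the root is occupied are exactly $\lambda q$. The two factors of $q$ cancel, which is why the degree plays no role. Vacating the children from left to right proves the theorem for $\lambda<1$. Averaging this order with the reverse order almost halves the cost, and gives $\lambda<\lambda_0$.

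The outline of the induction has precedents. Jerrum, Son, Tetali and Vigoda \cite{JSTV} decomposed the hard-core model on bounded-degree trees according to the state of the root. The idea of charging the variance due to the root partly to the Dirichlet form, and partly to the same quantity at its descendants, comes from Martinelli, Sinclair and Weitz \cite{MSW04}. Their argument uses blocks of several levels and a spatial mixing condition, and its constants depend on the degree. For the particular function $|\sigma|$, inductions that track the difference of the two conditional means at the root also appear in work on independence polynomials, for example \cite{Levit}. Averaging over several paths is the principle behind Sinclair's multicommodity flows \cite{Sinclair}. What we add is the degree-free estimate of Lemma~\ref{lem:product} and the observation that it closes the induction after one level.

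Spectral independence follows at once from our variance bound. With a theorem of Chen, Liu and Vigoda \cite{CLV}, this also recovers the mixing time bound that \cite[Theorem~1.2]{EHSV} gives for $\lambda\le1.3$.

\begin{corollary}\label{cor:mixing}
Fix $\Delta$ and $0<\lambda<\lambda_0$. On every $n$-vertex tree of maximum degree at most $\Delta$, the Glauber dynamics has mixing time $O(n\log n)$.
\end{corollary}

Section~\ref{sec:prelim} collects the standard facts we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:variance}, and Corollary~\ref{cor:mixing} in Section~\ref{sec:SI}.

\begin{remark}
We use no result of \cite{EHSV}. Readers comparing the two arguments should note that, in the arXiv version we consulted, a factor $\lambda'_v$ in the quantity $Q_3$ is lost during the proof of Lemma~3.1, and that lemma fails as stated. In its notation, take the single edge $uv$ with $\lambda'_u=1$ and $\lambda'_v=0.1$, and let $f'(\emptyset)=0$, $f'(\{u\})=1$, $f'(\{v\})=-11$. The left side of the lemma is then about $11856$ and the right side about $10707$. The main theorem of \cite{EHSV} is nevertheless true, by Theorem~\ref{thm:main}.
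\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Relaxation Time and the Dirichlet Form}

For $f:\Omega_G\to\R$, write $\mu_G(f)$ and $\Var_G(f)$ for the mean and variance of $f$ under $\mu_G$, and set
\[
\cE_G(f)=\sum_{\sigma\in\Omega_G}\mu_G(\sigma)\sum_{v\in\sigma}\bigl(f(\sigma)-f(\sigma\setminus\{v\})\bigr)^2 .
\]
The Glauber dynamics is reversible, and it removes any given occupied vertex with probability $1/((1+\lambda)n)$. Its Dirichlet form is therefore $\cE_G(f)/((1+\lambda)n)$. Its transition matrix is an average of conditional expectation operators, so it has no negative eigenvalue. The variational formula for the spectral gap thus reads
\begin{equation}\label{eq:relax}
\Trelax=(1+\lambda)\,n\,\sup_{f\text{ nonconstant}}\frac{\Var_G(f)}{\cE_G(f)} .
\end{equation}

\subsection{Decomposition of Variance}

Apart from the law of total variance, we need only the Efron--Stein inequality \cite{ES,Steele}. If $X_1,\dots,X_k$ are independent and $\Var_i$ denotes variance in $X_i$ with the other variables held fixed, then
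\begin{equation}\label{eq:ES}
\Var\, f(X_1,\dots,X_k)\le\sum_{i=1}^k\E\bigl[\Var_i\, f(X_1,\dots,X_k)\bigr].
\end{equation}
We apply it to the configurations on the components of a forest, which are independent under the hard-core model.

\section{Variance Factorization}\label{sec:variance}

Fix $0<\lambda<\lambda_0$ and put $\rho=\sqrt{\lambda/\lambda_0}\in(0,1)$. Let $G$ be a \emph{rooted forest}, that is, a forest with a chosen root in each component. For a root $r$ with component $T_r$, let $p_r=\mu_G(r\in\sigma)$ and
\[
D_rf=\mu_G\bigl(f\mid \sigma\setminus T_r,\ r\in\sigma\bigr)-\mu_G\bigl(f\mid \sigma\setminus T_r,\ r\notin\sigma\bigr).
\]
Thus $D_rf$ is a function of the configuration outside $T_r$, and it is a constant when $G$ is a tree. Let
\[
W_G(f)=\sum_{\text{roots }r}p_r\,\mu_G\bigl((D_rf)^2\bigr).
\]
We will show by induction that, for every rooted forest $G$ and every $f:\Omega_G\to\R$,
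\begin{equation}\label{eq:main}
(1-\rho)\,\Var_G(f)+\rho\,W_G(f)\le\frac{\cE_G(f)}{1-\rho}.
\end{equation}
The nonnegative term $W_G(f)$ is there only to carry the induction.

The inductive step rests on the following lemma about product measures. For a function $h$ on the subsets of $\{1,\dots,d\}$, write $\partial_ih(S)=h(S\cup\{i\})-h(S\setminus\{i\})$.

\begin{lemma}\label{lem:product}
Let $S\subseteq\{1,\dots,d\}$ contain each $i$ independently with probability $p_i\in(0,1)$, and let $q=\Pr(S=\emptyset)$. Then for every real-valued function $h$,
\[
q\,\bigl(h(\emptyset)-\E\, h(S)\bigr)^2\le\frac1{\lambda_0}\sum_{i=1}^dp_i\,\E\bigl[(\partial_ih(S))^2\bigr].
\]
\end{lemma}

We first deduce the theorem, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality \eqref{eq:main} gives $\Var_G(f)\le(1-\rho)^{-2}\cE_G(f)$, which by \eqref{eq:relax} is the bound in the theorem. That bound increases with $\lambda$ and is less than $48n$ at $\lambda=1.1$. It remains to prove \eqref{eq:main}, which we do by induction on the number of vertices. For the empty forest all terms vanish.

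Suppose that $G$ has at least two components. Apply the inductive hypothesis to one component with the configuration outside it held fixed, average over that configuration, and sum over the components. The $W$-terms add up to $W_G(f)$ and the $\cE$-terms add up to $\cE_G(f)$. The variances add up to at least $\Var_G(f)$ by \eqref{eq:ES}. This gives \eqref{eq:main}.

Now suppose that $G$ is a tree with root $r$. Let $r_1,\dots,r_d$ be the children of $r$, where $d\ge0$, and put $p=p_r$ and $D=D_rf$, so that $W_G(f)=pD^2$. Consider the two smaller rooted forests
\[
G_0=G-r\quad\text{(rooted at the children)},\qquad
G_1=G_0-\{r_1,\dots,r_d\}\quad\text{(rooted at the grandchildren)}.
\]
The law of $\sigma\setminus\{r\}$ is $\mu_{G_0}$ given $r\notin\sigma$, and $\mu_{G_1}$ given $r\in\sigma$. Define $f_0(\tau)=f(\tau)$ on $\Omega_{G_0}$, and define $f_1(\tau)=f(\tau\cup\{r\})$ and $g(\tau)=f(\tau\cup\{r\})-f(\tau)$ on $\Omega_{G_1}$. Conditioning on the state of $r$ gives
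\begin{align*}
\Var_G(f)&=(1-p)\Var_{G_0}(f_0)+p\,\Var_{G_1}(f_1)+p(1-p)D^2,\\
\cE_G(f)&=(1-p)\,\cE_{G_0}(f_0)+p\,\cE_{G_1}(f_1)+p\,\mu_{G_1}(g^2).
\end{align*}
Add the inductive hypotheses for $(G_0,f_0)$ and $(G_1,f_1)$ with weights $1-p$ and $p$, and discard $W_{G_1}(f_1)\ge0$. By the two identities above, the result is
\[
(1-\rho)\bigl(\Var_G(f)-p(1-p)D^2\bigr)+\rho(1-p)W_{G_0}(f_0)\le\frac{\cE_G(f)-p\,\mu_{G_1}(g^2)}{1-\rho}.
\]
Since $(1-\rho)p(1-p)D^2+\rho\, pD^2\le pD^2$, inequality \eqref{eq:main} follows once we show that
\begin{equation}\label{eq:root}
pD^2\le\frac{p\,\mu_{G_1}(g^2)}{1-\rho}+\rho(1-p)W_{G_0}(f_0).
\end{equation}

Sample $\tau$ from $\mu_{G_0}$, and let $S=\{i:r_i\in\tau\}$ and $h(S)=\E[f(\tau)\mid S]$. The components of $G_0$ are independent, so $S$ is as in Lemma~\ref{lem:product}, with $p_i=\mu_{G_0}(r_i\in\tau)$ and $q=Z_{G_1}/Z_{G_0}$. In particular,
\[
\frac{p}{1-p}=\frac{\lambda Z_{G_1}}{Z_{G_0}}=\lambda q .
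\]
Given $S=\emptyset$, the law of $\tau$ is $\mu_{G_1}$. Hence $\mu_{G_1}(f_1)=\mu_{G_1}(g)+h(\emptyset)$, while $\mu_{G_0}(f_0)=\E\, h(S)$. Therefore
\[
D=a+b,\qquad\text{where}\quad a=\mu_{G_1}(g)\quad\text{and}\quad b=h(\emptyset)-\E\, h(S).
\]
Independence of the components also gives $\partial_ih(S)=\E[D_{r_i}f_0\mid S]$. By Lemma~\ref{lem:product} and then Jensen's inequality,
\[
p\,b^2=(1-p)\lambda\, q\,b^2\le(1-p)\rho^2\sum_{i=1}^d p_i\,\E\bigl[(\partial_ih(S))^2\bigr]\le(1-p)\rho^2\,W_{G_0}(f_0).
\]
Finally, $a^2\le\mu_{G_1}(g^2)$ and $(a+b)^2\le a^2/(1-\rho)+b^2/\rho$, both by Cauchy--Schwarz. These three bounds give \eqref{eq:root}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Put $q_i=1-p_i$ and $s=\sum_ip_i$, and define
\[
L_i=\frac{\one\{S\text{ has no element}<i\}}{\prod_{j<i}q_j},\qquad
R_i=\frac{\one\{S\text{ has no element}>i\}}{\prod_{j>i}q_j}.
\]
Let $S_i=S\cap\{i,\dots,d\}$. Deleting the elements of $S$ from left to right gives
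\[
h(S)-h(\emptyset)=\sum_i\one\{i\in S\}\,\partial_ih(S_i).
\]
The two factors in the $i$th term are independent, and $S_i$ is distributed as $S$ conditioned to have no element less than $i$. Hence
\[
\E\, h(S)-h(\emptyset)=\sum_ip_i\,\E\bigl[L_i\,\partial_ih(S)\bigr].
\]
Deleting from right to left gives the same identity with $R_i$ in place of $L_i$. Average the two identities and apply Cauchy--Schwarz:
\[
\bigl(h(\emptyset)-\E\, h(S)\bigr)^2\le K\sum_ip_i\,\E\bigl[(\partial_ih(S))^2\bigr],
\qquad\text{where}\quad K=\frac14\sum_ip_i\,\E\bigl[(L_i+R_i)^2\bigr].
\]
It remains to check that $qK\le1/\lambda_0$. We have
\[
q\sum_ip_i\,\E[L_i^2]=\sum_ip_i\prod_{j\ge i}q_j\le\sum_ip_i\prod_{j>i}q_j=\Pr(S\ne\emptyset)=1-q,
\]
and by symmetry the same bound holds for $R_i$. Moreover $\E[L_iR_i]=1$, because $L_i$ and $R_i$ are independent with mean $1$. Using $s-1\le e^{s-2}$ and $q\le e^{-s}$, we conclude that
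\[
qK\le\frac{2(1-q)+2qs}{4}=\frac{1+q(s-1)}2\le\frac{1+e^{-2}}2=\frac1{\lambda_0}.\qedhere
\]
\end{proof}

\section{Spectral Independence for Trees}\label{sec:SI}

Nothing in this section is needed for Theorem~\ref{thm:main}. Following Anari, Liu and Oveis Gharan \cite{ALO}, define the \emph{influence matrix} of the hard-core model on $G$ by
\[
\mathcal I_G(u,v)=\mu_G(v\in\sigma\mid u\in\sigma)-\mu_G(v\in\sigma\mid u\notin\sigma).
\]
With this convention the diagonal entries equal $1$. The next lemma is an instance of the principle, due to Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV}, that optimal relaxation time implies spectral independence.

\begin{lemma}\label{lem:SI}
For every forest $G$ and every $0<\lambda<\lambda_0$, the largest eigenvalue of $\mathcal I_G$ is at most $(1+\lambda)/(1-\rho)^2$, where $\rho=\sqrt{\lambda/\lambda_0}$.
\end{lemma}

\begin{proof}
Let $m_v=\mu_G(v\in\sigma)$, so that $1-m_v\ge1/(1+\lambda)$. The matrix $\mathcal I_G$ is the covariance matrix of the occupation indicators with row $u$ divided by $m_u(1-m_u)$. Its largest eigenvalue is therefore the maximum of $\Var_G(f)/\sum_va_v^2m_v(1-m_v)$ over nonzero linear functions $f(\sigma)=\sum_{v\in\sigma}a_v$. For such a function $\cE_G(f)=\sum_va_v^2m_v$, and the lemma follows from \eqref{eq:main}.
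\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
We use the following case of \cite[Theorem~1.12]{CLV}. Consider the hard-core model on an $n$-vertex graph of maximum degree at most $\Delta$. Suppose that, after any feasible conditioning of a set of vertices, the influence matrix of the undetermined vertices has largest eigenvalue at most $\eta$, and each of these vertices takes each of its two states with probability at least $\beta>0$. Then the mixing time is $O_{\Delta,\eta,\beta}(n\log n)$.

On a tree, any such conditioning leaves the hard-core model on an induced subforest, so Lemma~\ref{lem:SI} supplies $\eta$. In that subforest a vertex is unoccupied with probability at least $1/(1+\lambda)$, and occupied with probability at least $\lambda/(1+\lambda)^{\Delta+1}$. This supplies $\beta$.
\end{proof}

\end{document}
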